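\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Qb}{\overline{\mathbb Q}_p}
\newcommand{\Zb}{\overline{\mathbb Z}_p}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
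\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title[Slopes of crystalline lifts]{Slopes of crystalline lifts in dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every mod $p$ representation of the Galois group of a $p$-adic field, of dimension at least three, has regular crystalline lifts whose slopes are arbitrary modulo $\Z$, subject only to their sum being an integer. In one suitable weight, every class in $\Q/\Z$ occurs as a slope. Thus the integrality of slopes conjectured by Breuil, Buzzard, and Emerton in dimension two holds for no residual representation of higher dimension. The same is true of the constancy of slopes on components of deformation spaces.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Qp$, with absolute Galois group $G_K$. This paper is about what the reduction modulo $p$ of a crystalline representation of $G_K$ says about the eigenvalues of its crystalline Frobenius. For two-dimensional representations of $G_{\Qp}$ it says a great deal. Breuil, Buzzard, and Emerton conjectured that, for odd $p$ and in even weight, a reducible reduction forces the slopes to be integers (\cite[Conjecture 4.1.1]{BG}). This is the local counterpart of the patterns in the slopes of modular forms that the ghost conjecture describes (\cite{BP-ghost}). We determine whether any residual representation of higher dimension behaves in this way.

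\subsection{Main result}

Fix a uniformizer $\pi$ of $K$ and an embedding $\sigma_0:K\subseteq\Qb$. Let $q=p^f$ be the order of the residue field, and normalize the valuation $\ord$ on $\Qb$ by $\ord(\pi)=1$. The \emph{Frobenius eigenvalues} of a crystalline representation $\rho:G_K\to\GL_n(\Zb)$ are the $n$ eigenvalues of $\varphi^f$ on $D_{\mathrm{cris}}(\rho)$. Its \emph{slopes} are their valuations, whose sum is an integer by weak admissibility. Its \emph{weight} is the collection of its labeled Hodge--Tate weights, and $\rho$ is \emph{regular} if these are distinct at each embedding of $K$.

Suppose first that $n=2$, $K=\Qp$ and $p\geq 11$, and that $\overline\rho$ is reducible and very generic. Liu, Truong, Xiao, and Zhao proved that the slopes of all regular crystalline lifts of $\overline\rho$ lie in $\frac12\Z$, and in $\Z$ in even weight (\cite{LTXZ}). It follows that the slopes are constant on each component of each crystalline deformation space of $\overline\rho$. One may ask whether a sufficiently generic $\overline\rho$ of higher dimension, for instance a maximally non-split extension of characters, has either property. The answer is negative for every $\overline\rho$, every $K$ and every $p$.

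\begin{thm}[Corollary \ref{cor:final}]\label{thm:intro}
Let $n\geq 3$ and let $\overline\rho:G_K\to\GL_n(\Fb)$ be continuous.
\begin{enumerate}[label=(\alph*)]
\item If $s_1,\dotsc,s_n\in\Q$ have integral sum, then $\overline\rho$ has a regular crystalline lift whose slopes are congruent to $s_1,\dotsc,s_n$ modulo $\Z$.
\item There is a regular weight $\lambda$ such that every class in $\Q/\Z$ contains a slope of a crystalline lift of $\overline\rho$ of weight $\lambda$.
\end{enumerate}
\end{thm}

The crystalline lifting ring of weight $\lambda$ (\cite{Kisin-pst}) is noetherian. So (b) implies that one of its irreducible components carries infinitely many Newton polygons. Part (a) comes from a finer statement, which allows congruences of any depth and also controls the unit parts of the eigenvalues.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro2}
Let $n\geq3$ and $m\geq 1$, and let $\rho:G_K\to\GL_n(\Zb)$ be regular and crystalline. Suppose that $\gamma_1,\dotsc,\gamma_n\in\Qb^\times$ have the same product as the Frobenius eigenvalues of $\rho$. Then there is a regular crystalline $\rho'\equiv\rho\bmod p^m$ with Frobenius eigenvalues $\alpha_i'\in\gamma_i\pi^{\Z}(1+p^m\Zb)$.
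\end{thm}

By \cite{LTXZ}, both theorems are false for $n=2$ and $K=\Qp$. Further cases of the two-dimensional conjectures are treated in \cite{BGV,Wang}. The constancy of slopes on components is studied by Bergdall and Pollack in \cite{BP-stacks}, and An uses its crystabelline version to count components (\cite{An}). In arbitrary dimension, Bhatt, Gee, and Kisin constrain the reduction in terms of the Hodge--Tate weights (\cite{BGK}). We know of no earlier result, or precise conjecture, on the slopes modulo $\Z$ of the lifts of a general $\overline\rho$ when $n\geq 3$.

The weights we construct are very large, and we give no bound for them. The results are local, and make no claim about automorphic points. We do not treat the case $n=2$, $K\neq\Qp$.

\subsection{Method}

Kisin describes crystalline representations by modules over a disc that carry a Frobenius and a connection (\cite{Kisin-FCrystals}). We use a technique of Bergdall and Levin (\cite[Sections 2--3]{BL}), which is to solve the commutation relation between the two operators explicitly on a region containing only one of the connection's singularities other than the origin. They keep the connection fixed. We perturb it on an annulus, and impose the relation only in the limit.

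More precisely, let $D$ be the filtered module of $\rho$ and write $\Phi=\varphi^f$. For an endomorphism $E$ of $D$, put $R=q\Phi E\Phi^{-1}-E$ and consider the Fuchsian system
\[
z\frac{dY}{dz}=N\Bigl(E+\frac{z}{z-1}R\Bigr)Y .
\]
If $R$ preserves the Hodge filtration and all solutions are rational, then the space of solutions is again a filtered module. Under a boundedness condition, its Galois representation tends to $\rho$ as the integer $N$ tends to $0$ $p$-adically (Theorem \ref{thm:convergence}). We call this operation a \emph{move}.

It is enough to make moves in a three-dimensional quotient of $D$. There, the position of the Hodge flag relative to the eigenlines of $\Phi$ is given by one number $x$. In Section \ref{sec:four} we calculate four moves. The first three preserve the slopes modulo $\Z$ and transform $x$. The fourth changes two of the slopes at will, provided that $x$ has a special value close to $0$.

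The main difficulty is to bring $x$ to $0$. One of the moves translates $x$ by a rational multiple of $\kappa/(1-q\kappa)$, where $\kappa$ is a ratio of Frobenius eigenvalues. However, it follows this by an affine map with rational coefficients that we cannot calculate in closed form. A hypergeometric move provides an expanding affine map, and a compactness argument then shows that the unwanted maps can be undone. This yields all translations by elements of the field $\Qp(\kappa)$, and we can arrange that this field contains $x$.

\section{Filtered modules and an approximation criterion}

In this section $n$ is arbitrary. We recall how to recover a crystalline representation from a module over an annulus, and we give a criterion for two such representations to be close (Lemma \ref{lem:criterion}).

\subsection{Background}\label{subsec:background}

Let $K_0\subseteq K$ be the maximal unramified subfield. For each $\sigma:K\to\Qb$ there is a unique $j(\sigma)\in\{0,\dotsc,f-1\}$ with $\sigma\circ\varphi^{j(\sigma)}=\sigma_0$ on $K_0$. A filtered $\varphi$-module over $K$ with coefficients in $\Qb$ is equivalent to the following data:\ its $\sigma_0|_{K_0}$-component $D$, the linear automorphism $\Phi=\varphi^f$ of $D$, and for each $\sigma$ the filtration $\Fil_\sigma$ obtained on $D$ by transport along $\varphi^{j(\sigma)}$. We call $(D,\Phi,(\Fil_\sigma))$ a \emph{filtered module}.

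Let $\mathbf C$ be the completed algebraic closure of $K$. We use the usual elements $u=[\pi^\flat]$ and $[\varepsilon]$ of $W(\mathcal O_{\mathbf C^\flat})$, and $t=\log[\varepsilon]$. For $s>0$ there is a Gauss norm $|\sum p^i[x_i]|_s=\max|p|^i|x_i|^s$, with $|u|_s=|\pi|^s$. For a closed interval $I$, let $B_I$ be the completion of $W(\mathcal O_{\mathbf C^\flat})[1/pu]$ for the norms with $s\in I$. Fix a rational number $r\in(1/p,1)$ and put
\[
A=B_{[r,qr]}\otimes_{K_0}\Qb,\qquad A_0=B_{[qr,qr]}\otimes_{K_0}\Qb,\qquad A_\infty=B_{[r,r]}\otimes_{K_0}\Qb,
\]
with the tensor product norms. Each ring is a union of Banach algebras, one for each finite coefficient field. The group $G_K$ acts by isometries through the first factor. The restriction map $A\to A_0\times A_\infty$ is isometric, and $\varphi_q=\varphi^f\otimes1$ is an isometry from $A_0$ onto $A_\infty$.

Let $z=u\otimes\pi^{-1}\in A^\times$. Then $|z|<1$ in $A_0$ and $|z^{-1}|<1$ in $A_\infty$. Moreover,
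\begin{equation}\label{eqn:z}
\varphi_q(z)=\pi^{q-1}z^q,\qquad g(z)=[\varepsilon]^{c(g)}z\quad(g\in G_K),
\end{equation}
where $c(g)\in\Z_p$. The zeros of $t$ on the annulus $[r,qr]$ are the kernels of $\theta\circ\varphi^j$ for $0\leq j<f$. They are simple and lie in the interior. So $t$ is a unit in $A_0$ and $A_\infty$, and the maps $\varphi^{j(\sigma)}\otimes1$ induce isomorphisms
\begin{equation}\label{eqn:crt}
A/t^H\cong\prod_\sigma A_\sigma/t^H,\qquad A_\sigma=B_{\mathrm{dR}}^+\otimes_{K,\sigma}\Qb,
\end{equation}
for all $H\geq1$. In $A_\sigma$, the element $t$ is a unit multiple of $z-z_\sigma$, where $z_\sigma=\sigma(\pi)^{p^{j(\sigma)}}/\pi\in\Qb^\times$. We have $z_\sigma=1$ only for $\sigma=\sigma_0$. Finally, $z-1$ is a unit in $A[1/t]$, because it divides the value at $u$ of the Eisenstein polynomial of $\pi$, and that value generates $\ker\theta$.

For a filtered module $D$, define
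\begin{align*}
M(D)&=\{y\in A[1/t]\otimes D \mid y\in\Fil^0(A_\sigma[1/t]\otimes D)\text{ for all }\sigma\},\\
V(D)&=\{y\in M(D)\mid y|_{A_\infty}=(\varphi_q\otimes\Phi)(y|_{A_0})\},
\end{align*}
where the condition at $\sigma$ uses $\Fil_\sigma$. Gluing the ends of the annulus by $\varphi^f$ gives the Fargues--Fontaine curve for $K_0$, and $M(D)$ glues to the equivariant vector bundle attached to $D$. The following is therefore a restatement of results in \cite[Chapters 8 and 10]{FF}. For the description of bundles and their cohomology by modules over an annulus, see \cite[Chapter 6]{KL}.

\begin{thm}[Fargues--Fontaine]\label{thm:FF}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The map $B_{[r,qr]}\to B_{[r,r]}$ given by $y\mapsto y-\varphi^f(y)$ is surjective, with kernel $K_0$.
\item A filtered module $D$ is weakly admissible if and only if $M(D)$ has an $A$-basis contained in $V(D)$. Such a basis is a $\Qb$-basis of $V(D)$, and $V(D)$ is then the crystalline representation with filtered module $D$.
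\end{enumerate}
\end{thm}

\subsection{The criterion}

We write $V_k\to V$ if, in suitable bases, the matrices of $G_K$ on $V_k$ converge uniformly to those on $V$. The next proof is the usual argument for openness of the \'etale locus (cf.\ \cite[Chapter 7]{KL}), with the Galois action carried along.

\begin{lemma}\label{lem:criterion}
Let $D$ be weakly admissible, let $D_k$ be filtered modules, and let $\iota_k:M(D_k)\to M(D)$ be $A$-linear isomorphisms. Assume that
\begin{enumerate}[label=(\alph*)]
\item $\iota_k(\varphi_q\otimes\Phi_k)\iota_k^{-1}(\varphi_q\otimes\Phi)^{-1}\to1$ in $A_\infty\otimes\End(D)$;
\item $\iota_kg\iota_k^{-1}g^{-1}\to1$ in $(A_0\times A_\infty)\otimes\End(D)$, uniformly for $g\in G_K$.
\end{enumerate}
Then $D_k$ is weakly admissible for large $k$, and $V(D_k)\to V(D)$.
\end{lemma}

\begin{proof}
Work in a basis of $V(D)$, on which $G_K$ acts by $\rho$. It is a basis of $M(D)$, of $A_0\otimes D$ and of $A_\infty\otimes D$. The Frobenius transported by $\iota_k$ has a matrix $P_k\to1$ over $A_\infty$. The transported action of $g$ has a matrix $\rho_k(g)$ over $A$. Since the norm of $A$ is calculated in $A_0\times A_\infty$, we have $\rho_k\to\rho$ uniformly.

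The map in Theorem \ref{thm:FF}(a) is a surjection of Banach spaces over the discretely valued field $K_0$. So it has a bounded linear section $S$, which extends to $\Qb$-coefficients with the same bound. For large $k$, the map $X\mapsto1+S((P_k-1)\varphi_q(X))$ is a contraction, defined over a finite coefficient field. Its fixed point $X_k$ tends to $1$ and satisfies $X_k=P_k\varphi_q(X_k)$ over $A_\infty$. The columns of $X_k$ thus give a basis of $M(D_k)$ contained in $V(D_k)$. In that basis $g$ acts by $X_k^{-1}\rho_k(g)g(X_k)$, which tends uniformly to $\rho(g)$.
\end{proof}

\section{Crystalline representations from Fuchsian systems}

Here we define moves and prove that they give convergent sequences of Galois representations. We then explain how to make a move inside a three-dimensional quotient.

\subsection{Moves}

Let $\cN=\{2[K:\Qp]p^k\mid k\geq0\}$. From now on $N$ tends to infinity through $\cN$, and so tends to $0$ $p$-adically. \emph{Bounded} means $p$-adically bounded independently of $N$, and a series is bounded if its coefficients are. The notation $O(N)$ refers to the ordinary size of an integer. Put
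\[
\partial=z\frac{d}{dz},\qquad h=z^N(1-z)^{(q-1)N}.
\]
On polynomials without constant term, define $\partial^{-1}$ by $\partial^{-1}z^i=z^i/i$.

\begin{lemma}\label{lem:bounds}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $i=O(N)$ is a non-zero integer, then $N/i$ is bounded. So $N\partial^{-1}$ preserves boundedness of polynomials of degree $O(N)$.
\item If $i,j=O(N)$ are integers, $j\geq0$ and $N\mid j$, then $\binom ij$ is zero or has bounded valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $v_p(i)\leq\log_pN+O(1)=v_p(N)+O(1)$. For (b) we may assume $i\geq j$, using $\binom ij=\pm\binom{j-i-1}{j}$ if $i<0$. By Kummer's theorem, $v_p\binom ij$ counts the carries when $j$ is added to $i-j$ in base $p$. None occurs in the lowest $v_p(N)$ places.
\end{proof}

A \emph{flagged module} is an $n$-dimensional $\Qb$-vector space $D$ with an automorphism $\Phi$ and a full flag $F^{(1)}\subset\dotsb\subset F^{(n)}$. A regular filtered module gives a flagged module through $\Fil_{\sigma_0}$. For $E\in\End(D)$, we always write
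\[
E'=q\Phi E\Phi^{-1},\qquad R=E'-E,
\]
and we consider the following system for a $D$-valued function $Y$:
\begin{equation}\label{eqn:system}
\partial Y=N\Bigl(E+\frac z{z-1}R\Bigr)Y=N\Bigl(E'+\frac1{z-1}R\Bigr)Y.
\end{equation}

\begin{defn}\label{defn:move}
A \emph{move} at a flagged module is a convergent sequence $(\Phi_N,F_N,E_N)$, indexed by an infinite subset of $\cN$, in which $(\Phi_N,F_N)$ tends to the given flagged module. Omitting the subscript $N$, we require the following.
\begin{enumerate}[label=(\alph*)]
\item $R$ preserves $F$. Both $E$ and $R$ are diagonalizable, with integer eigenvalues that do not depend on $N$.
\item The system \eqref{eqn:system} has a basis of solutions over $\Qb[z,z^{-1},(z-1)^{-1}]$.
\item We are given fundamental solutions $G_0z^{NE}$ and $G_\infty z^{NE'}$, where $G_0\in1+z\End(D)[\![z]\!]$ and $G_\infty\in1+z^{-1}\End(D)[\![z^{-1}]\!]$ are bounded.
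\end{enumerate}
\end{defn}

The \emph{result} of a move is the following sequence of flagged modules. Let $D^\sharp$ be the space of solutions of \eqref{eqn:system}. Define isomorphisms $C_0,C_\infty:D^\sharp\to D$ by writing the expansions of a solution $Y$ at $0$ and $\infty$ as $G_0z^{NE}C_0(Y)$ and $G_\infty z^{NE'}C_\infty(Y)$. Put
\begin{equation}\label{eqn:newphi}
\Phi^\sharp=C_\infty^{-1}\,\Phi\,\pi^{(q-1)NE}\,C_0 .
\end{equation}
To define the flag, choose a basis $d_1,\dotsc,d_n$ with $F^{(j)}=\langle d_1,\dotsc,d_j\rangle$ and $Rd_i=r_id_i$. If a solution has leading term $(1-z)^sy$ at $z=1$, then $NRy=sy$. By counting dimensions, there are solutions
\begin{equation}\label{eqn:Z}
Z_i=(1-z)^{Nr_i}(d_i+O(z-1))\qquad(1\leq i\leq n).
\end{equation}
List them by decreasing $r_i$, and by increasing $i$ when the $r_i$ agree. Let $F^\sharp$ be the flag of this ordered basis. Other choices only rescale the $Z_i$ and add to them combinations of their predecessors, so $F^\sharp$ is well-defined.

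For example, $E_N=0$ and $G_0=G_\infty=1$ give the \emph{trivial move}, whose result is $(\Phi_N,F_N)$.

\begin{lemma}\label{lem:formal}
Suppose we are given a move.
\begin{enumerate}[label=(\alph*)]
\item $G_0^{-1}$ and $G_\infty^{-1}$ are bounded, and $\det\Phi^\sharp\in\pi^\Z\det\Phi_N$.
\item For $c\in\Z$, replacing $E$ by $E+c$ gives a move with the same result, except that $\Phi^\sharp$ is multiplied by $\pi^{(q-1)Nc}$.
\item The negative transpose of $E$ gives a move at the dual flagged module, whose result is the dual of the original result.
\end{enumerate}
\end{lemma}

\begin{proof}
The Wronskian of \eqref{eqn:system} is a constant multiple of $z^{N\tr E}(1-z)^{N\tr R}$. Hence $\det G_0=(1-z)^{N\tr R}$ and $\det G_\infty=(1-z^{-1})^{N\tr R}$. As $N$ is even, we also get $\det C_0=\det C_\infty$. This proves (a). For (b), multiply all solutions by $h^c$. For (c), take inverse transposes of the fundamental solutions and use (a).
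\end{proof}

\subsection{Moves and Galois representations}

Let $D$ be a regular filtered module, and let $k_1>\dotsb>k_n$ be the jumps of $\Fil_{\sigma_0}$. Given a move at $D$, we make $D^\sharp$ into a filtered module. At $\sigma_0$, we take the filtration split by the basis \eqref{eqn:Z}, with $Z_i$ in degree $k_i+Nr_i$. At $\sigma\neq\sigma_0$, we pull back $\Fil_\sigma$ along the isomorphism $Y\mapsto Y(z_\sigma)$. For large $N$, the module $D^\sharp$ is regular and its flag at $\sigma_0$ is $F^\sharp$.

\begin{thm}\label{thm:convergence}
If $D$ is regular and weakly admissible, then $D^\sharp$ is weakly admissible for large $N$, and $V(D^\sharp)\to V(D)$.
\end{thm}

\begin{proof}
We first show that the local solutions tend to $1$. The coefficients $G_{0,j}$ of $G_0$ satisfy
\[
(j-N\ad E)G_{0,j}=-NR\sum_{i<j}G_{0,i}.
\]
So $G_{0,j}\to0$ for each fixed $j\geq1$. Since $G_0$ is bounded and $|z|<1$ in $A_0$, it follows that $G_0\to1$ over $A_0$. In the same way, $G_\infty\to1$ over $A_\infty$.

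Define $G_{\sigma_0}$ by $G_{\sigma_0}d_i=(1-z)^{-Nr_i}Z_i$. Its Taylor coefficients at $z=1$ satisfy
\[
(j-N\ad R)G_{\sigma_0,j}=NE\sum_{i<j}(-1)^{j-1-i}G_{\sigma_0,i},
\]
so those with $j\geq1$ tend to $0$. For $\sigma\neq\sigma_0$, let $G_\sigma$ be the fundamental solution equal to $1$ at the ordinary point $z_\sigma$. Its non-constant Taylor coefficients at $z_\sigma$ also tend to $0$, directly from \eqref{eqn:system}.

Evaluating solutions at $z\in A$ gives an isomorphism
\[
\mathbf Y:A[1/t]\otimes D^\sharp\longrightarrow A[1/t]\otimes D,
\]
because $z$ and $z-1$ are units in $A[1/t]$. Choose $g_N\to1$ in $\GL(D)$ carrying the flag of $D$ to $F_N$. By the definition of the filtrations on $D^\sharp$, the map $\mathbf Y$ takes $\Fil^0(A_\sigma[1/t]\otimes D^\sharp)$ to $J_\sigma\Fil^0(A_\sigma[1/t]\otimes D)$. Here $J_{\sigma_0}=G_{\sigma_0}g_N$, and $J_\sigma=G_\sigma$ for the other $\sigma$.

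Fix $H$ greater than all differences between jumps of $D$. Then matrices congruent to $1$ modulo $t^H$ preserve the lattices $\Fil^0(A_\sigma[1/t]\otimes D)$. Modulo $t^H$, the entries of $J_\sigma-1$ are linear combinations of the $(z-z_\sigma)^i$ with $i<H$, and the coefficients tend to $0$. Lift these finitely many elements to $A$ using \eqref{eqn:crt}. We obtain $J\in A\otimes\End(D)$ with $J\to1$ and $J\equiv J_\sigma\bmod t^H$ for every $\sigma$. For large $N$, the matrix $J$ is invertible and
\[
\iota=J^{-1}\mathbf Y:M(D^\sharp)\longrightarrow M(D)
\]
is an isomorphism.

It remains to check the hypotheses of Lemma \ref{lem:criterion}. Since $J\to1$, we may check them for $\mathbf Y$ in place of $\iota$. We have $\mathbf Y=G_0z^{NE}C_0$ over $A_0$ and $\mathbf Y=G_\infty z^{NE'}C_\infty$ over $A_\infty$. By \eqref{eqn:z} and \eqref{eqn:newphi},
\[
\mathbf Y\,\Phi^\sharp\,\varphi_q(\mathbf Y)^{-1}=G_\infty z^{NE'}\Phi_Nz^{-qNE}\varphi_q(G_0)^{-1}=G_\infty\Phi_N\varphi_q(G_0)^{-1},
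\]
and this tends to the Frobenius of $D$. For $g\in G_K$ we have, over $A_0$,
\[
\mathbf Y\,g(\mathbf Y)^{-1}=G_0\,[\varepsilon]^{-c(g)NE}\,g(G_0)^{-1}.
\]
The spectral projectors of $E$ are fixed polynomials in $E$, so they are bounded. Also $[\varepsilon]^{cN}\to1$ uniformly for $c\in\Z_p$, because $|[\varepsilon]-1|_s<1$ for all $s$. Thus $\mathbf Yg(\mathbf Y)^{-1}\to1$ uniformly in $g$. The argument over $A_\infty$ is the same.
\end{proof}

\subsection{Three-dimensional quotients}\label{subsec:quotients}

Fix $n\geq3$, $m$ and $\rho$ as in Theorem \ref{thm:intro2}. Let $\cU$ be the set of regular, weakly admissible $D$ such that $V(D)$ is, in some basis, congruent to $\rho$ modulo $p^m$. By Theorem \ref{thm:convergence}, the result of a move at an element of $\cU$ lies in $\cU$ for large $N$.

A three-dimensional flagged module will be called a \emph{triple} and written $(\Phi,v,w)$. Here $v$ spans $F^{(1)}$, and $w$ is a linear form with kernel $F^{(2)}$. Fix $\delta_4,\dotsc,\delta_n\in\Qb^\times$.

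\begin{defn}\label{defn:attained}
A triple is \emph{attained} if there are $D\in\cU$ and a $\Phi$-stable complement $D_0$ to $F^{(3)}$ in $D$ such that:
\begin{enumerate}[label=(\alph*)]
\item the eigenvalues of $\Phi$ on $D_0$ are the $\delta_i$, and no $q\delta_i$ is an eigenvalue on $D/D_0$;
\item $D/D_0$, with the flag coming from $F^{(3)}$, is isomorphic to the triple after $\Phi$ is multiplied by a power of $\pi$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:attained}
The result of a move at an attained triple is attained for large $N$. If the triple is attained by $D$, then the result is attained in a weight depending only on $D$, on $N$, on the eigenvalues of $E$ and on the integers $r_i$.
\end{prop}

\begin{proof}
Moves commute with multiplying $\Phi$ by a scalar, so we may take the triple to be $\overline D=D/D_0$. We write the given move with bars. By Lemma \ref{lem:formal}(b), we may assume that the eigenvalues of $\overline E$ and $\overline R$ are positive. The solutions $\overline Y$ are then polynomials of degree $O(N)$ that are divisible by $z(z-1)$.

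Identify $\overline D$ with $F^{(3)}$, so that $D=\overline D\oplus D_0$. Lift $(\overline\Phi_N,\overline F_N)$ to $D$ by changing only the corresponding diagonal block of $\Phi$ and the first two steps of the flag. The endomorphism $R=\overline R\oplus0$ preserves the lifted flag. By Definition \ref{defn:attained}(a), the map $X\mapsto q\Phi X\Phi^{-1}-X$ is invertible on $\Hom(\overline D,D_0)$. So, for large $N$, there is a unique $E$ that kills $D_0$, induces $\overline E$, and satisfies $E'-E=R$. These $E$ converge, and they are diagonalizable with kernel $D_0$.

The constants in $D_0$ solve \eqref{eqn:system}, and each $\overline Y$ lifts to the polynomial solution
\[
Y=N\partial^{-1}\Bigl(\Bigl(E+\frac z{z-1}R\Bigr)\overline Y\Bigr).
\]
This lift has the same order at $0$ and the same degree as $\overline Y$. Its extreme coefficients are the unique eigenvectors of $E$ and $E'$ lifting those of $\overline Y$. It is bounded if $\overline Y$ is, by Lemma \ref{lem:bounds}(a). So $\overline G_0$ and $\overline G_\infty$ lift to bounded $G_0$ and $G_\infty$ that are the identity on $D_0$, and we have a move at $D$.

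Its result $D^\sharp$ lies in $\cU$ for large $N$, and its weight is as claimed. The constants form a stable subspace $D_0\subseteq D^\sharp$ with unchanged Frobenius. The third step of $F^\sharp$ consists of the solutions vanishing at $1$, so it is complementary to $D_0$. The quotient $D^\sharp/D_0$ is the result of the given move.

Finally, $\overline C_0\overline C_\infty^{-1}$ is bounded, because $\overline G_0^{-1}$ and the polynomial $\overline G_\infty z^{N\overline E'}$ are. Since $\pi^{(q-1)N\overline E}\to0$, the eigenvalues on the quotient tend to $0$. They therefore avoid the $q\delta_i$.
\end{proof}

Applied to trivial moves, the proposition says that being attained is an open condition.

\section{Four moves}\label{sec:four}

We now calculate the results of four moves on triples. In each case \eqref{eqn:system} can be solved explicitly.

\subsection{Notations}\label{subsec:notations}

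Fix a finite extension $L$ of $K$ in $\Qb$. Call $\alpha=(\alpha_1,\alpha_2,\alpha_3)\in(L^\times)^3$ \emph{generic} if $\alpha_i/\alpha_j\notin\{1,q\}$ for $i\neq j$. We say that a sequence of $\alpha$'s \emph{degenerates} if
\[
\alpha_1/\alpha_3\to0\quad\text{and}\quad\alpha_3/\alpha_2\to0 .
\]
For generic $\alpha$ and $x\in\Qb$, we define two triples with $\Phi=\diag(\alpha)$ in the standard basis $e_1,e_2,e_3$:
\begin{align*}
T(\alpha,x)&:\quad v=(1,1,1),\quad w=(x,-1,1-x),\\
T'(\alpha,x)&:\quad v=(x,1,1),\quad w=(1,-1,1-x).
\end{align*}
They are isomorphic if $x\neq0$. The dual of $T'(\alpha,0)$ is isomorphic to $T(\alpha^{-1},0)$. Put
\[
\eta_{ij}=\frac{q(\alpha_i-\alpha_j)}{q\alpha_i-\alpha_j}.
\]
This tends to $q$ as $\alpha_i/\alpha_j\to0$, and to $1$ as $\alpha_i/\alpha_j\to\infty$. For any matrix $H$, the equation $R=(q-1)H$ has the unique solution
\begin{equation}\label{eqn:EH}
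E_{ij}=(1-\eta_{ij})H_{ij}.
\end{equation}

We will use two consequences of the definition of the result of a move.
\begin{enumerate}[label=(\Roman*)]
\item\label{obs:phi} Suppose there are bounded solutions $Y_i=y_iz^{Na_i}+\dotsb+y_i'z^{qNa_i}$, where $(y_i)$ and $(y'_i)$ are bases with bounded dual bases and $\Phi y_i=c_iy_i'$. Then the $Y_i$ provide $G_0$ and $G_\infty$, and $\Phi^\sharp Y_i=\pi^{(q-1)Na_i}c_iY_i$.
\item\label{obs:flag} Suppose $R$ has image $\langle v\rangle$ and positive trace. Then $v^\sharp$ spans the solutions vanishing at $z=1$, and $w^\sharp(Y)=w(Y(1))$.
\end{enumerate}

In the next three lemmas, $\alpha$ is fixed and $x$ may run through any convergent sequence $x_N$. We write $\Aff(L)$ for the group of maps $x\mapsto cx+c'$ with $c\in L^\times$ and $c'\in L$, and we call $c$ the \emph{multiplier}. For an integer $a>0$, Euler's beta integral gives
\begin{equation}\label{eqn:beta}
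\beta_a:=(N\partial^{-1}h^a)(1)=\frac1a\binom{qNa}{Na}^{-1}.
\end{equation}

\subsection{Moves that change the flag}

The first move changes one Hodge--Tate weight and one eigenvalue. Its two-dimensional analogue corresponds to Berger's local constancy in the weight (\cite{Berger}; see also \cite{CGY}).

\begin{lemma}\label{lem:beta}
Let $\alpha$ be generic and $\{i,j,l\}=\{1,2,3\}$. There is a move at $T(\alpha,x)$ with result $(\diag(\alpha^\sharp),(1,1,1),w^\sharp)$, where $\alpha^\sharp$ is obtained by multiplying $\alpha_j$ by $\pi^{(q-1)N}$, and
\[
(w_i^\sharp:w_l^\sharp)=(\eta_{ij}w_i:\eta_{lj}w_l).
\]
\end{lemma}

\begin{proof}
Take $H=v\otimes e_j^*$ in \eqref{eqn:EH}. A basis of solutions is given by $e_i$, $e_l$ and
\[
Y=hv-(N\partial^{-1}h)(\eta_{ij}e_i+\eta_{lj}e_l).
\]
The polynomial $Y$ is bounded, has order $N$ at $0$, has degree $qN$, and has $j$-th coordinate $h$. So \ref{obs:phi} gives $\alpha^\sharp$. By \ref{obs:flag}, we have $v^\sharp=Y+\beta_1(\eta_{ij}e_i+\eta_{lj}e_l)$, and $w^\sharp$ agrees with $w$ on $e_i$ and $e_l$. Rescaling the basis finishes the proof.
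\end{proof}

We refer to this move as \emph{raising} $\alpha_j$. The second move is triangular.

\begin{lemma}\label{lem:triangular}
Let $\alpha$ be generic, put $\kappa=\alpha_1/\alpha_3$, and let $0<a<b$ be integers. There is a move at $T'(\alpha,x)$ with result $T'(\alpha^\sharp,M_NS_\alpha(x))$, where
\[
\alpha^\sharp=(\alpha_1,\ \pi^{(q-1)Na}\alpha_2,\ \pi^{(q-1)Nb}\alpha_3)
\]
and
\begin{equation}\label{eqn:S}
S_\alpha(x)=\frac{\eta_{13}}{\eta_{12}\eta_{23}}\,x+\frac1q-\frac1{\eta_{12}}-(q-1)\frac ab\cdot\frac{\kappa}{1-q\kappa}.
\end{equation}
The maps $M_N$ do not depend on $\alpha$, lie in a compact subset of $\Aff(\Qp)$, and have multipliers in $\Z_p$.
\end{lemma}

\begin{proof}
Put $(a_1,a_2,a_3)=(0,a,b)$ and $\Delta=\diag(a_i)$. Let
\[
U=\begin{pmatrix}1&1&x\\0&1&1\\0&0&1\end{pmatrix},\qquad
H=U\Delta U^{-1}=\begin{pmatrix}0&a&bx-a\\0&a&b-a\\0&0&b\end{pmatrix}.
\]
The flag of $T'(\alpha,x)$ is spanned by the columns of $U$, read from the right, so $H$ preserves it. Define $E$ by \eqref{eqn:EH}. Then $U^{-1}EU=\Delta-P$, where $P$ is strictly upper triangular with
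\[
P_{12}=a\eta_{12},\qquad P_{23}=(b-a)\eta_{23},\qquad P_{13}=(bx-a)\eta_{13}+P_{12}-P_{23}.
\]
The matrix $Uh^\Delta W^{-1}$ solves \eqref{eqn:system} if and only if $\partial W=NWh^{-\Delta}Ph^\Delta$. The solution with $W(0)=1$ is upper unipotent, with entries
\begin{gather*}
W_{12}=P_{12}N\partial^{-1}h^a,\qquad W_{23}=P_{23}N\partial^{-1}h^{b-a},\\
W_{13}=P_{13}N\partial^{-1}h^b+P_{12}P_{23}\,N\partial^{-1}\bigl(h^{b-a}N\partial^{-1}h^a\bigr).
\end{gather*}
These are bounded by Lemma \ref{lem:bounds}(a). The $(i,j)$ entries of $W$ and $W^{-1}$ only involve exponents between $N(a_j-a_i)$ and $qN(a_j-a_i)$. So the $j$-th column $Y_j$ of $Uh^\Delta W^{-1}$ only involves exponents between $Na_j$ and $qNa_j$, and its last non-zero coordinate is the $j$-th, equal to $h^{a_j}$. Now \ref{obs:phi} gives $\alpha^\sharp$.

The $j$-th column of $Uh^\Delta W^{-1}W(1)$ vanishes to order $(q-1)Na_j$ at $z=1$, as one sees by integrating from $1$ rather than $0$. In the basis $(Y_j)$, the new flag is therefore spanned by the columns of $W(1)$, read from the right. After rescaling the basis, the result is $T'(\alpha^\sharp,x^\sharp)$ with
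\[
x^\sharp=\frac{W_{13}(1)}{W_{12}(1)W_{23}(1)}=\frac{\beta_b}{\beta_a\beta_{b-a}}\cdot\frac{P_{13}}{P_{12}P_{23}}+c_N .
\]
Here $c_N\in\Q$ does not depend on $\alpha$ or $x$, and it is bounded by Lemma \ref{lem:bounds}. From the identity
\[
\frac{\eta_{12}+\eta_{23}-\eta_{13}}{\eta_{12}\eta_{23}}=\frac1q-\frac{(q-1)\kappa}{1-q\kappa}
\]
we get
\[
\frac{a(b-a)}{b}\cdot\frac{P_{13}}{P_{12}P_{23}}=S_\alpha(x)-\frac{b-a}{qb}.
\]
Thus $x^\sharp=M_NS_\alpha(x)$, where $M_N$ has bounded rational coefficients and multiplier
\[
\binom{qNa}{Na}\binom{qN(b-a)}{N(b-a)}\binom{qNb}{Nb}^{-1}.
\]
Let $s_p$ denote the sum of the digits in base $p$. Since $q$ is a power of $p$, we have $v_p\binom{qi}{i}=s_p((q-1)i)/(p-1)$. So the valuation of the multiplier does not depend on $N\in\cN$, and it is non-negative because $s_p$ is subadditive.
\end{proof}

The third move is hypergeometric. Its solutions are sums of residues, as in Mahler's construction of Hermite--Pad\'e approximants (\cite{Mahler}).

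\begin{lemma}\label{lem:hyper}
There are integers $0<a<b$ with the following property. If $\alpha_1/\alpha_3$ and $\alpha_3/\alpha_2$ are small enough, there is a move at $T(\alpha,x)$ with result $T(\alpha^\sharp,M_N'S_\alpha'(x))$, where
\[
\alpha^\sharp=(\pi^{(q-1)Nb}c_{1,N}\nu_1\alpha_1,\ \alpha_2,\ \pi^{(q-1)Na}c_{3,N}\nu_3\alpha_3),
\]
and the following hold.
\begin{enumerate}[label=(\alph*)]
\item The $c_{i,N}\in\Q^\times$ have bounded valuation.
\item The elements $\nu_i\in L^\times$ and $S'_\alpha\in\Aff(L)$ depend only on $\alpha$. They tend to $1$ and to the identity as $\alpha$ degenerates.
\item The maps $M'_N$ do not depend on $\alpha$, lie in a compact subset of $\Aff(\Qp)$, and have multipliers of negative valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
For now let $a>0$ and $b>qa$ be any integers, and put $(a_1,a_2,a_3)=(b,0,a)$. Take $H=v\otimes\xi$ in \eqref{eqn:EH}, where $\xi=(\xi_1,0,\xi_3)$ solves
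\[
\xi_1+\xi_3=a+b,\qquad\xi_1\xi_3\bigl(1-(1-\eta_{13})(1-\eta_{31})\bigr)=ab .
\]
Then $E$ has eigenvalues $a_1,a_2,a_3$, and $Ee_2=E'e_2=0$. As $\alpha$ degenerates we have $\eta_{31}\to1$, so Hensel's lemma gives a solution over $L$ with $\xi\to(b,0,a)$. For this solution,
\[
E\to\begin{pmatrix}b&0&(1-q)a\\0&0&0\\0&0&a\end{pmatrix},\qquad
E'\to\begin{pmatrix}qb&0&0\\(q-1)b&0&(q-1)a\\(q-1)b&0&qa\end{pmatrix}.
\]
Write $v=\sum v_i=\sum v_i'$ with $Ev_i=a_iv_i$ and $E'v_i'=qa_iv'_i$. We find that $v_1\to\frac{b-qa}{b-a}e_1$ and $v_2\to e_2$, and that the third coordinate of $v_3$ tends to $1$. The $i$-th coordinate of $v'_i$ tends to $1$, $q^{-2}$ and $\frac{b-qa}{q(b-a)}$ for $i=1,2,3$. Since $\Phi v_i$ is proportional to $v_i'$, it is a fixed non-zero rational multiple of $\nu_i\alpha_iv_i'$, where $\nu_i\to1$.

Put $n_i=(q-1)Na_i$, and define rational functions of $s$ by
\[
g(s)=\binom{s-Nb-1}{n_1}^{-1}\binom{s-Na-1}{n_3}^{-1},\qquad y(s)=g(s)\sum_j\frac{v_j}{s-Na_j}.
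\]
Since $R$ has image $\langle v\rangle$,
\[
(s-NE')(s-NE)^{-1}v=\frac{\det(s-NE')}{\det(s-NE)}\,v=\frac{g(s+1)}{g(s)}\,v .
\]
It follows that $y(s)=g(s+1)\sum_jv_j'/(s-qNa_j)$, and that
\[
(s-NE)y(s)=g(s)v=(s-1-NE')y(s-1).
\]
So the residues $y_k=\Res_{s=k}y(s)$ satisfy $(k-NE)y_k=(k-1-NE')y_{k-1}$, which is the recursion for the coefficients of a solution of \eqref{eqn:system}. The poles of $y$ are simple and lie in the sets $I_i=[Na_i,qNa_i]\cap\Z$, no two of which meet or are adjacent. We obtain three solutions
\[
Y_i=\sum_{k\in I_i}y_kz^k=g(Na_i)v_iz^{Na_i}+\dotsb+g(qNa_i+1)v_i'z^{qNa_i}.
\]

By Lemma \ref{lem:bounds}(b), the numbers $g(Na_i)$ and $g(qNa_i+1)$ have bounded valuation. The residue of $\binom{s}{n_i}^{-1}$ at $s=j$ is $\pm n_i\binom{n_i-1}j$, so the residues of $g$ are bounded multiples of $N$. By Lemma \ref{lem:bounds}(a), all residues of the functions $g(s)/(s-Na_j)$ are then bounded, and so are the $Y_i$. Now \ref{obs:phi} gives $\alpha^\sharp$ and (a). The eigenvalue $\alpha_2$ is unchanged because $Y_2$ is a constant multiple of $e_2$.

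The residues of $y$ sum to zero, as $y$ vanishes to order at least two at infinity. By \ref{obs:flag}, we have $v^\sharp=Y_1+Y_2+Y_3$ and
\[
w^\sharp(Y_2)=g(0)w(v_2),\qquad w^\sharp(Y_1)=\sum_jm_jw(v_j),\qquad m_j=\sum_{k\in I_1}\Res_{s=k}\frac{g(s)}{s-Na_j}.
\]
The $m_j$ are bounded rational numbers. Put
\[
S'_\alpha(x)=-\frac{b-a}{b-qa}\cdot\frac{w(v_1)}{w(v_2)}.
\]
This is affine in $x$ because $v_2\in\langle e_2\rangle$, and it satisfies (b). Using $\sum w(v_j)=0$, the new parameter is
\[
-\frac{w^\sharp(Y_1)}{w^\sharp(Y_2)}=\frac{m_1-m_3}{g(0)}\cdot\frac{b-qa}{b-a}\,S'_\alpha(x)-\frac{m_2-m_3}{g(0)}=:M'_NS'_\alpha(x).
\]
The multiplier is again given by beta integrals:
\begin{align*}
m_1-m_3&=\pm N(b-a)\sum_{j=0}^{n_1}(-1)^j\binom{n_1}j\int_0^1\tau^{N(b-qa)+j-1}(1-\tau)^{n_3}\,d\tau\\
&=\pm N(b-a)\int_0^1\tau^{N(b-qa)-1}(1-\tau)^{n_1+n_3}\,d\tau .
\end{align*}
So the multiplier of $M'_N$ is
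\[
\pm\binom{qNa}{Na}\binom{qNb}{Nb}\binom{N(qb-a)}{N(b-qa)}^{-1}.
\]
Its valuation does not depend on $N\in\cN$. Take $a=1$ and $b=1+p^l$, and let $l\to\infty$ with $N$ fixed. The digit sums of $(q-1)Nb$ and $N(qb-a)$ stay bounded, while that of $N(b-qa)=Np^l-N(q-1)$ tends to infinity. The first two binomial coefficients thus have bounded valuation, and the valuation of the third tends to infinity. A large $l$ gives (c).
\end{proof}

\subsection{A move that changes the slopes}

For a triple with $w(\Phi^{-1}v)\neq0$, put $\mu=w(\Phi^{-2}v)/w(\Phi^{-1}v)$.

\begin{lemma}\label{lem:last}
Let $(\Phi,v,w_N)$ tend to a triple at which $\mu$ is defined and equal to $0$, and let $\mu_N$ be the value of $\mu$ at the $N$-th term. Then this sequence underlies a move, with eigenvalues of $E$ equal to $1,0,0$ and $(r_i)=(q,0,-1)$, whose result satisfies $\det\Phi^\sharp=\pi^{(q-1)N}\det\Phi$ and
\[
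\tr\Phi^\sharp\to\tr\Phi,\qquad
\tr(\Phi^\sharp)^{-1}=\pi^{-(q-1)N}\beta\mu_N+\tr\Phi^{-1}-\mu_N .
\]
Here $\beta=\binom{(q+1)N}{N}^{-1}$.
\end{lemma}

\begin{proof}
Omit the subscript $N$. Put $y=\Phi^{-1}v$ and scale $w$ so that $w(y)=1$. Let $E=y\otimes w$, so that $E'=qv\otimes w\Phi^{-1}$. Both preserve the flag, and
\[
Ey=y,\qquad Ev=0,\qquad E'y=q\mu v,\qquad E'v=qv.
\]
Put $s=1/(1-z)$. A basis of solutions consists of a constant vector in $\ker w\cap\ker w\Phi^{-1}$, the function $s^{-qN}v$, and
\[
Y=(s-1)^Ny+\psi(s)s^{-qN}v,\qquad\psi(s)=qN\mu\int_s^1(\tau-1)^N\tau^{qN-1}\,d\tau .
\]
The polynomial $\psi$ is bounded by Lemma \ref{lem:bounds}(a), and $\psi(0)=\beta\mu$. At $z=0$, the solution $Y$ has leading term $z^Ny$. At $z=\infty$, the solution $Y-\beta\mu s^{-qN}v$ takes the value $y-\mu v$. The expansions of $s$ in $z$ and in $z^{-1}$ have integer coefficients, so these solutions define bounded $G_0$ and $G_\infty$. For these choices,
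\[
C:=C_\infty C_0^{-1}=1+(\beta-1)\mu\,v\otimes w .
\]
By \eqref{eqn:newphi}, $\Phi^\sharp$ is conjugate to $C^{-1}\Phi\pi^{(q-1)NE}$. This has the stated determinant. It tends to $\Phi(1-E)$, whose trace is $\tr\Phi-w(v)=\tr\Phi$. Finally,
\[
\tr(\Phi^\sharp)^{-1}=(\pi^{-(q-1)N}-1)\,w(\Phi^{-1}Cy)+\tr(\Phi^{-1}C),
\]
and we have $w(\Phi^{-1}Cy)=\beta\mu$ and $\tr(\Phi^{-1}C)=\tr\Phi^{-1}+(\beta-1)\mu$.
\end{proof}

\section{Application}

We return to the setting of Section \ref{subsec:quotients}. We first use the three moves that change the flag to reach $x=0$ (Proposition \ref{prop:reach}). We then apply the fourth move there (Proposition \ref{prop:exit}).

\subsection{Reaching special position}

A \emph{disc} is a subset $x+y\mathcal O_L$ of $L$, with $y\neq0$. We say that $T(\alpha,B)$ is attained if $T(\alpha,x)$ is attained for all $x$ in the disc $B$. In that case, for large $N$, the results in Lemmas \ref{lem:beta} and \ref{lem:hyper} are attained for all $x\in B$ simultaneously. Otherwise, by compactness of $B$, there would be a convergent sequence $x_N$ contradicting Proposition \ref{prop:attained}. The same holds for $T'(\alpha,B)$ and Lemma \ref{lem:triangular}.

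We will use two more facts. For a fixed disc $B$, the map $g\mapsto g(B)$ is locally constant on $\Aff(L)$. Also,
\begin{equation}\label{eqn:pi}
\pi^{(q-1)N}\to1\quad\text{in }L^\times/\Qp^\times,
\end{equation}
because $\pi^{(q-1)[K:\Qp]}$ is a power of $p$ times a principal unit.

\begin{prop}\label{prop:reach}
Let $\alpha^\circ$ be generic with $L=\Qp(\alpha_1^\circ/\alpha_3^\circ)$. Let $\Sigma$ be the set of generic $\alpha$ such that
\[
\alpha_2\in\pi^\Z\alpha_2^\circ\quad\text{and}\quad\alpha_1\alpha_3\in\pi^\Z\alpha_1^\circ\alpha_3^\circ .
\]
If $T(\alpha^\circ,x^\circ)$ is attained for some $x^\circ\in L$, then $T(\alpha,0)$ or $T'(\alpha,0)$ is attained for some $\alpha\in\Sigma$.
\end{prop}

\begin{proof}
Assume not. Then, for $\alpha\in\Sigma$ and any $x$, the triple $T(\alpha,x)$ is attained if and only if $T'(\alpha,x)$ is. So we may pass freely between the two. By Lemma \ref{lem:formal}(a), the moves in Lemmas \ref{lem:beta}, \ref{lem:triangular} and \ref{lem:hyper} preserve $\Sigma$ for large $N$.

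For $c\in L^\times$, let $\cB_c$ be the set of discs $B$ with the following property:\ there is a degenerating sequence of $\alpha\in\Sigma$ such that each $T(\alpha,B)$ is attained and $\alpha_1/\alpha_3\to c$ in $L^\times/\Qp^\times$. A diagonal argument shows that
\begin{equation}\label{eqn:closed}
\text{if $B\in\cB_{c'}$ for a sequence $c'\to c$ in $L^\times/\Qp^\times$, then $B\in\cB_c$.}
\end{equation}
Let $\cS_c$ be the set of $g\in\Aff(L)$ such that $g(B)\in\cB_c$ for all $B\in\cB_c$. It is a closed submonoid of $\Aff(L)$. For each pair $0<a<b$, fix a limit point $M_{a,b}$ of the maps $M_N$ in Lemma \ref{lem:triangular}. Fix also a limit point $M'$ of the maps $M'_N$ in Lemma \ref{lem:hyper}.

\smallskip
\emph{Step 1. If $\alpha\in\Sigma$ and $T(\alpha,B)$ is attained, then $M_{a,b}S_\alpha(B)\in\cB_{\alpha_1/\alpha_3}$.}

Apply Lemma \ref{lem:triangular} with $N$ large in the subsequence defining $M_{a,b}$. Then $T(\alpha^\sharp,M_{a,b}S_\alpha(B))$ is attained. Next raise $\alpha_1^\sharp$, using an $N'\in\cN$ much larger than $N$. By Lemma \ref{lem:beta}, this multiplies $1-x$ by the value of $\eta_{31}/\eta_{21}$ at $\alpha^\sharp$. That value tends to $1$ as $N\to\infty$, so the disc is unchanged for large $N$. The resulting eigenvalues degenerate as $N\to\infty$. By \eqref{eqn:pi}, the ratio of the first to the third tends to $\alpha_1/\alpha_3$ in $L^\times/\Qp^\times$.

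\smallskip
\emph{Step 2. The maps $M_{a,b}$ and $M'$ lie in every $\cS_c$.}

Let $B\in\cB_c$, and let $\alpha$ run through a corresponding sequence. By \eqref{eqn:S}, the map $S_\alpha$ tends to the identity, so eventually $S_\alpha(B)=B$. Step 1 and \eqref{eqn:closed} give $M_{a,b}(B)\in\cB_c$. Likewise, eventually $S'_\alpha(B)=B$. For such an $\alpha$, apply Lemma \ref{lem:hyper} and let $N$ run through the subsequence defining $M'$. The $\alpha^\sharp$ degenerate, and \eqref{eqn:pi} shows that $M'(B)\in\cB_{c'}$ for $c'=\nu_1\alpha_1/\nu_3\alpha_3$. Since $\nu_1,\nu_3\to1$, we conclude by \eqref{eqn:closed}.

\smallskip
\emph{Step 3. The map $M_{a,b}^{-1}$ lies in every $\cS_c$.}

The multipliers of $M_{a,b}$ and $M'$ have $p$-adic valuations $i\geq0$ and $-j<0$. So the multiplier of $g=M_{a,b}^j(M')^i$ is a unit, and $g$ lies in a compact subgroup of $\Aff(\Qp)$. Hence $g^{-1}$ is a limit of positive powers of $g$, and it lies in $\cS_c$. So does $M_{a,b}^{-1}=M_{a,b}^{j-1}(M')^ig^{-1}$.

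\smallskip
\emph{Step 4. For all $c\in L^\times$, $j\geq1$ and $y\in\Qp$, translation by $yc^j$ lies in $\cS_c$.}

We use induction on $j$, for all $c$ at once. Let $B\in\cB_c$, and let $\alpha$ run through a corresponding sequence. Write $\kappa=\alpha_1/\alpha_3=\epsilon c'$, where $\epsilon\in\Qp^\times$ and $c'\to c$ in $L^\times$. The rational numbers between $0$ and $1$ are dense in $\Qp$. So for each $\alpha$ we may choose $0<a<b$ in such a way that
\[
y_i:=-(q-1)\frac ab\,q^{i-1}\epsilon^i\in\Qp\qquad\text{satisfies}\qquad y_j\to y.
\]
By Steps 1 and 3, we have $S_\alpha(B)\in\cB_{c'}$ for this choice of $a$ and $b$. The first three terms of \eqref{eqn:S} do not involve $a$ or $b$, and they define a map tending to the identity. So, eventually,
\[
S_\alpha(B)=B+\sum_{1\leq i<j}y_i(c')^i+\frac{y_j(c')^j}{1-q\kappa}.
\]
By the induction hypothesis for $c'$, we may remove the terms with $i<j$ and remain in $\cB_{c'}$. The last term tends to $yc^j$. Thus eventually $B+yc^j\in\cB_{c'}$, and \eqref{eqn:closed} completes the induction.

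\smallskip
Now take $c=\alpha_1^\circ/\alpha_3^\circ$. Since being attained is an open condition, Step 1 shows that $\cB_c$ is not empty. The positive powers of $c$ span $L$ over $\Qp$, so $\cS_c$ contains all translations by Step 4. Some disc in $\cB_c$ therefore contains $0$, which contradicts our assumption.
\end{proof}

\subsection{Slopes}

Write $\Gamma=\pi^\Z(1+p^m\Zb)$, a subgroup of $\Qb^\times$.

\begin{prop}\label{prop:exit}
Suppose that $T(\alpha,0)$ or $T'(\alpha,0)$ is attained, with $\alpha$ generic. Then, for every $\gamma\in\Qb^\times$, some attained triple has eigenvalues congruent to $\gamma$, $\alpha_2$ and $\gamma^{-1}\alpha_1\alpha_3$ modulo $\Gamma$. These triples can all be attained in the same weight.
\end{prop}

\begin{proof}
We will use only Proposition \ref{prop:attained}, which by Lemma \ref{lem:formal}(c) also holds for the duals of attained triples. So it is enough to treat $T(\alpha,0)$.

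Choose a small disc $B\ni0$ such that $T(\alpha,B)$ is attained. Raise $\alpha_2$, then $\alpha_3$, then $\alpha_1$, using large integers $N_1\ll N_2\ll N_3$ in $\cN$. We calculate the effect on $x$ by Lemma \ref{lem:beta}, each time with the current eigenvalues. The first move multiplies $x/(1-x)$ by a constant. The second multiplies $x$ by $\eta_{13}/\eta_{23}$, which has a non-zero limit as $N_1\to\infty$. The third multiplies $1-x$ by $\eta_{31}/\eta_{21}$, which tends to $1$. The composite thus tends to a M\"obius transformation over $L$ fixing $0$. We obtain a disc $B'\ni0$ and a degenerating sequence of $\alpha'$, with $\alpha'_i\in\pi^\Z\alpha_i$, such that each $T(\alpha',B')$ is attained.

For $T(\alpha',x)$, the function $w(\Phi^{-2}v)$ is linear in $x$, with a simple zero at
\[
x_0=\frac{(\alpha_2')^{-2}-(\alpha_3')^{-2}}{(\alpha_1')^{-2}-(\alpha_3')^{-2}}.
\]
As $\alpha'$ degenerates, $x_0\to0$ and $\tr\Phi/\alpha_2'\to1$. Fix an $\alpha'$ with $x_0\in B'$ and $\tr\Phi\in\alpha_2\Gamma$. At $x_0$ we have $w(\Phi^{-1}v)\neq0$, since $v,\Phi^{-1}v,\Phi^{-2}v$ is a basis. So $\mu$ is a non-constant M\"obius function of $x$ that vanishes at $x_0$.

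Let $\gamma_N$ be any sequence with $0\leq\ord\gamma_N<1$, and put $j=\lfloor(q-1)N/4\rfloor$. The number $\beta$ in Lemma \ref{lem:last} has bounded valuation. So the equation $\beta\mu(x_N)=\gamma_N^{-1}\pi^j$ defines a sequence $x_N\to x_0$ in $\Qb$. Apply Lemma \ref{lem:last} to $T(\alpha',x_N)$. The result is attained for large $N$, and its characteristic polynomial is
\[
X^3-(1+o(1))\tr\Phi\cdot X^2+(1+o(1))\gamma_N^{-1}\pi^j\det\Phi\cdot X-\pi^{(q-1)N}\det\Phi .
\]
The Newton polygon has slopes $O(1)$, $j+O(1)$ and $3j+O(1)$, whose differences tend to infinity. So the root of least valuation is $(1+o(1))\tr\Phi$, and the root of greatest valuation is $(1+o(1))\gamma_N\pi^{(q-1)N-j}$. For large $N$, the three roots are therefore congruent to $\alpha_2$, $\gamma_N$ and $\gamma_N^{-1}\alpha_1\alpha_3$ modulo $\Gamma$.

This holds for every sequence $\gamma_N$. So a single large $N$ works for all $\gamma$ with $0\leq\ord\gamma<1$, and these $\gamma$ represent all classes modulo $\Gamma$. By Proposition \ref{prop:attained}, the weight depends on $N$ but not on $\gamma$.
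\end{proof}

\begin{thm}\label{thm:main}
Let $n\geq3$, $m$ and $\rho$ be as in Theorem \ref{thm:intro2}, and let $\cU$ be as in Section \ref{subsec:quotients}.
\begin{enumerate}[label=(\alph*)]
\item If $\gamma_1,\dotsc,\gamma_n\in\Qb^\times$ have the same product as the Frobenius eigenvalues of $\rho$, then some element of $\cU$ has eigenvalues congruent to $\gamma_1,\dotsc,\gamma_n$ modulo $\Gamma$.
\item There is a weight $\lambda$ such that every class in $\Qb^\times/\Gamma$ contains an eigenvalue of an element of $\cU$ of weight $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $D\in\cU$ have eigenvalues $\alpha_1,\dotsc,\alpha_n$, listed in any order. By Theorem \ref{thm:convergence} for trivial moves, small changes to $\Phi$ and to the flag keep $D$ in $\cU$. They also preserve the classes of the $\alpha_i$ modulo $\Gamma$. So we may assume that $\alpha_i/\alpha_j\notin\{1,q\}$ for $i\neq j$, and that the flag is in general position relative to the eigenlines. Let $D_0$ be the sum of the eigenlines for $\alpha_4,\dotsc,\alpha_n$. It is complementary to $F^{(3)}$, and $D/D_0\cong T((\alpha_1,\alpha_2,\alpha_3),x)$ for some $x$.

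Choose a finite extension $L/K$ containing $\alpha_1,\alpha_2,\alpha_3$ and $x$. Primitive elements for $L/\Qp$ are dense in $L$. After one more small change to $\alpha_1$, keeping the eigenlines and the flag fixed, we may assume that $L=\Qp(\alpha_1/\alpha_3)$.

Now apply Propositions \ref{prop:reach} and \ref{prop:exit} with $\delta_i=\alpha_i$ for $i\geq4$. For every $\gamma$, we obtain an element of $\cU$ whose eigenvalues are congruent modulo $\Gamma$ to
\[
\gamma,\ \alpha_2,\ \gamma^{-1}\alpha_1\alpha_3,\ \alpha_4,\ \dotsc,\ \alpha_n,
\]
in a weight that does not depend on $\gamma$. This proves (b). It also shows that any two of the $n$ classes may be changed freely, as long as their product is preserved. Starting from $\rho$ and doing this $n-1$ times proves (a).
\end{proof}

\begin{cor}\label{cor:final}
Let $n\geq3$ and let $\overline\rho:G_K\to\GL_n(\Fb)$ be continuous. Any $n$ classes in $\Q/\Z$ with sum zero are the classes of the slopes of a regular crystalline lift of $\overline\rho$. In one suitable regular weight, every class in $\Q/\Z$ contains a slope of a crystalline lift of $\overline\rho$.
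\end{cor}

\begin{proof}
Emerton and Gee proved that every continuous $\overline\rho:G_K\to\GL_n(\Fb)$ has a regular crystalline lift $\rho$ (\cite[Theorem 6.4.4]{EG}). The slopes of $\rho$ have integral sum. So we can choose $\gamma_1,\dotsc,\gamma_n$ with valuations in the given classes and with the same product as the Frobenius eigenvalues of $\rho$. Since $\ord(\Gamma)=\Z$, both claims follow from Theorem \ref{thm:main} with $m=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} J.~An, \emph{Irreducible components of crystabelline deformation rings: the wildly ramified case}, arXiv:2610.16225.

\bibitem{BL} J.~Bergdall and B.~Levin, \emph{Reductions of some two-dimensional crystalline representations via Kisin modules}, Int. Math. Res. Not. (2022).

\bibitem{BP-ghost} J.~Bergdall and R.~Pollack, \emph{Slopes of modular forms and the ghost conjecture}, Int. Math. Res. Not. (2019).

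\bibitem{BP-stacks} J.~Bergdall and R.~Pollack, \emph{On the variation of slopes over moduli stacks of Galois representations}, arXiv:2609.12281.

\bibitem{Berger} L.~Berger, \emph{Local constancy for the reduction mod $p$ of $2$-dimensional crystalline representations}, Bull. Lond. Math. Soc. 44 (2012).

\bibitem{BGK} B.~Bhatt, T.~Gee, and M.~Kisin, \emph{Reduction modulo $p$ of crystalline Galois representations via $\mu_p$-equivariance}, arXiv:2607.08660.

\bibitem{BGV} S.~Bhattacharya, E.~Ghate, and R.~Vangala, \emph{Reductions of crystalline representations of fractional slope $<p-1$}, arXiv:2607.00930.

\bibitem{BG} K.~Buzzard and T.~Gee, \emph{Slopes of modular forms}, in Families of automorphic forms and the trace formula, Springer, 2016.

\bibitem{CGY} A.~Chitrao, E.~Ghate, and S.~Yasuda, \emph{Semi-stable representations as limits of crystalline representations}, arXiv:2109.13676.

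\bibitem{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. 215, Princeton University Press, 2023.

\bibitem{FF} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem{KL} K.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem{Kisin-FCrystals} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006.

\bibitem{Kisin-pst} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. 21 (2008).

\bibitem{LTXZ} R.~Liu, N.~X.~Truong, L.~Xiao, and B.~Zhao, \emph{Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.

\bibitem{Mahler} K.~Mahler, \emph{Ein Beweis des Thue--Siegelschen Satzes \"uber die Approximation algebraischer Zahlen f\"ur binomische Gleichungen}, Math. Ann. 105 (1931).

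\bibitem{Wang} L.~Wang, \emph{The local and global ghost theorems in the non-generic case}, arXiv:2609.16714.

\end{thebibliography}
\end{document}
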